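\documentclass[10pt,fleqn,a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\alph*.}

\newcommand{\IZ}{\mathbb{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HY}{HY}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmadef}[theorem]{Lemma and definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On a short proof of the induction theorem for $W$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $W$-graph describes a representation of an Iwahori-Hecke algebra by
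attaching an idempotent and a matrix of edge weights to each simple
reflection. Howlett and Yin showed that $W$-graphs can be induced from
parabolic subgroups. Hahn extended their theorem to unequal parameters and to
arbitrary modules over $W$-graph algebras.

This paper gives a short, self-contained proof of Hahn's theorem, including
its explicit formulas, over every commutative ring. The edge weights are
defined as the entries of an operator, and their recursion is read off
afterwards. A simultaneous double induction over four families of identities
is thereby replaced by an induction of a few lines for one operator identity.
\end{abstract}

\section{Introduction}

The Iwahori-Hecke algebra $H$ of a Coxeter group $(W,S)$ is generated over
$\IZ[v^{\pm1}]$ by the elements $C_s=T_s-v_s$, which are fixed by its bar
involution. In a representation given by a $W$-graph they act as
\[C_s=x_s-(v_s+v_s^{-1})e_s,\]
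where the idempotent $e_s$ records the vertex labels, $x_s$ records the edge
weights, and $e_sx_s=x_s$, $x_se_s=0$. The $W$-graph algebra $\Omega$, which
goes back to Gyoja \cite{Gyoja}, is the universal ring for such data.

In \cite{KL} Kazhdan and Lusztig constructed a canonical basis of the regular
representation and showed that it affords a $W$-graph. For unequal parameters
see Lusztig's book \cite[Chapter 6]{Lusztig}.

In \cite{HY1,HY2} Howlett and Yin proved, for equal parameters, that a module
induced from a $W_J$-graph of a parabolic subgroup $W_J$ again has a canonical
basis affording a $W$-graph. Geck \cite{Geck} treated left cell modules with
unequal parameters. Blasiak \cite{Blasiak} reformulated the construction in
terms of IC bases, but quotes the $W$-graph property from \cite{HY1}.

In \cite[Theorem 4.5]{Hahn} Hahn proved the general statement: for any
positive integer weights, any module over $\Omega_J$ induces to an explicitly
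given $\Omega$-module. His proof, the only one in this generality that I know
of, starts from a recursive definition of the edge weights $\mu^s_{x,z}$. The
relations of $\Omega$ then become four families of identities in a
noncommutative ring \cite[Lemma 4.7]{Hahn}, which are established together by
a double induction in the appendix of that paper.

Here I proceed in the opposite order. I define idempotents $E_s$ on the
canonical basis and put $X_s:=C_s+(v_s+v_s^{-1})E_s$, so that the braid
relations hold automatically. The one substantial point left is the identity
$E_sC_s=C_s$. It is easy to check on the \emph{standard} basis, where $C_s$
produces at most two terms, and the check involves neither $\mu$-values nor
Kazhdan-Lusztig polynomials. This argument (Lemma \ref{key}) is the
contribution of the paper. The theorem is Hahn's. The principle that an
invariant element with only positive exponents vanishes is standard, and it
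also drives the proofs in \cite{Lusztig} and \cite{Hahn}.

\medbreak
Section \ref{sec:can} constructs canonical bases over an arbitrary coefficient
ring, and Section \ref{sec:def} fixes the definitions. Section \ref{sec:ind}
states and proves the main theorem, Theorem \ref{main}. Only textbook facts on
Coxeter groups and Hecke algebras are quoted. Section \ref{sec:cat}, which the
proof does not need, deduces functoriality, transitivity and the Mackey
theorem.

\section{Canonicalisation of modules}\label{sec:can}

Let $\Lambda$ be a ring, not necessarily commutative. Put
$A:=\Lambda[v^{\pm1}]$ with $v$ central, $A_{\geq0}:=\Lambda[v]$ and
$A_{>0}:=v\Lambda[v]$. Let $a\mapsto\overline{a}$ be the automorphism of $A$
that fixes $\Lambda$ and inverts $v$. Its fixed points are called
\emph{invariant}. The coefficients of an invariant element in degrees $\leq0$
are arbitrary and determine the others, so
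\begin{equation}\label{split}
A=\{a\in A\mid \overline{a}=a\}\oplus A_{>0}.
\end{equation}

Let $D$ be a poset in which all sets $\{x\mid x\leq z\}$ are finite, and let
$V$ be a free right $A$-module with basis $(t_x)_{x\in D}$. Let
$\iota:V\to V$ be an additive involution with $\iota(fa)=\iota(f)\overline{a}$.
Its fixed points are called invariant as well. Set
\[V_{<z}:=\sum_{x<z}t_xA,\qquad V_{\geq0}:=\sum_x t_xA_{\geq0},\qquad
V_{>0}:=\sum_x t_xA_{>0},\]
and write $f\equiv g$ if $f-g\in V_{>0}$. The next lemma is the correction
procedure of Kazhdan and Lusztig \cite{KL}; see also Soergel \cite{Soergel},
and Bonnaf\'e \cite[Section 1]{Bonnafe} for part b.

\begin{lemmadef}\label{canonical}
Assume that every coset $t_z+V_{<z}$ contains an invariant element. Then for
each $z\in D$ there is a unique invariant element $c_z\equiv t_z$. Write
$c_z=\sum_x t_xp_{x,z}$.
\begin{enumerate}
\item We have $p_{z,z}=1$, $p_{x,z}\in A_{>0}$ for $x<z$, and $p_{x,z}=0$
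otherwise. Hence $(c_x)$ is a basis of $V$, the \emph{canonical basis}, and it
can replace $(t_x)$ in the definitions of $V_{<z}$, $V_{\geq0}$ and $V_{>0}$.
\item An invariant element has invariant coordinates in the canonical basis.
It is zero if it lies in $V_{>0}$, and it lies in $V_{<z}$ if it lies in
$V_{<z}+V_{>0}$.
\end{enumerate}
\end{lemmadef}
\begin{proof}
Suppose that invariant elements $c_x$ as in a.\ have been found for all $x<z$.
By unitriangularity they span $V_{<z}$, so some element
$t_z+\sum_{x<z}c_xa_x$ is invariant. It stays invariant if we subtract from
each $a_x$ its invariant component in \eqref{split}. The result is an element
$c_z$ as in a. Part b.\ follows from
$\iota(\sum c_xa_x)=\sum c_x\overline{a_x}$ and \eqref{split}, and it implies
uniqueness.
\end{proof}

\begin{remark}
The hypothesis is stronger than the condition $\iota(t_z)\in t_z+V_{<z}$ used
in \cite[Theorem 2.11]{Hahn}. That condition does not suffice in the presence
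of $2$-torsion: if $\Lambda=\mathbb{F}_2$, $D=\{1<2\}$, $\iota(t_1)=t_1$ and
$\iota(t_2)=t_2+t_1$, then no element $t_2+t_1p$ is invariant, because
$p-\overline{p}$ has constant term zero. With Lemma \ref{canonical} the main
theorem needs no assumption on torsion.
\end{remark}

\section{Hecke algebras and \texorpdfstring{$W$}{W}-graph algebras}
\label{sec:def}

Let $(W,S)$ be any Coxeter group, with length function $l$ and Bruhat order
$\leq$. Let $L:W\to\IZ$ be a weight function, so $L(xy)=L(x)+L(y)$ whenever
$l(xy)=l(x)+l(y)$, and assume $L(s)>0$ for $s\in S$. Put $v_s:=v^{L(s)}$ and
$\delta_s:=v_s+v_s^{-1}$. Let $k$ be any commutative ring.

\begin{definition}
The \emph{Iwahori-Hecke algebra} $H$ is the $\IZ[v^{\pm1}]$-algebra with
generators $T_s$ for $s\in S$, subject to the braid relations of $W$ and to
\begin{equation}\label{quadratic}
C_s(C_s+\delta_s)=0,\qquad\text{where } C_s:=T_s-v_s.
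\end{equation}
It has the standard basis $(T_w)_{w\in W}$ and a ring involution with
$\overline{v}=v^{-1}$ and $\overline{C_s}=C_s$.
\end{definition}

\begin{definition}[cf.\ {\cite[Definition 3.8]{Hahn}}]
The \emph{$W$-graph algebra} $\Omega$ is the ring with generators $e_s$ and
$x_{s,\gamma}$, for $s\in S$ and integers $|\gamma|<L(s)$, and the following
relations. They are written in terms of $x_s:=\sum_\gamma v^\gamma
x_{s,\gamma}$ and are to be read coefficient by coefficient.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item The $e_s$ are commuting idempotents.
\item $e_sx_s=x_s$ and $x_se_s=0$.
\item $\overline{x_s}=x_s$.
\item The elements $v_s-\delta_se_s+x_s$ satisfy the braid relations of $W$.
\end{enumerate}
\end{definition}

These relations give a homomorphism $H\to\Omega[v^{\pm1}]$,
$C_s\mapsto x_s-\delta_se_s$, which commutes with the bar involutions. We use
the same symbol for an element of $H$ and its image. Then
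\begin{equation}\label{three}
v_sC_s+e_s\in v\Omega[v],\qquad e_sC_s=C_s,\qquad C_se_s=-\delta_se_s.
\end{equation}
If $N$ is a module over $k\Omega:=k\otimes_\IZ\Omega$, then $N[v^{\pm1}]$
becomes an $H$-module, denoted by $\Res_H^\Omega N$. It carries the involution
$\iota(v^in):=v^{-i}n$. A \emph{$W$-graph} amounts to a $k\Omega$-module with
a $k$-basis in which each $e_s$ is diagonal with entries $0$ and $1$.

\section{Howlett-Yin induction}\label{sec:ind}

\subsection{Preparations}

Fix $J\subseteq S$, and let $H_J\subseteq H$ and $\Omega_J$ be the algebras
attached to $(W_J,J)$. We use the following standard facts, see
\cite[Section 2.1]{GP}. Let $D=D_J$ be the set of shortest representatives of
the cosets $wW_J$. Then $l(xu)=l(x)+l(u)$ for $x\in D$ and $u\in W_J$, so
$(T_x)_{x\in D}$ is a basis of $H$ as a right $H_J$-module. By Deodhar's
lemma, for each $s\in S$ the set $D$ is the disjoint union of
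\begin{gather*}
D_s^+:=\{x\in D\mid sx>x,\ sx\in D\},\qquad D_s^-:=\{x\in D\mid sx<x\},\\
D_s^0:=\{x\in D\mid s^x:=x^{-1}sx\in J\},
\end{gather*}
and $x\mapsto sx$ interchanges $D_s^+$ and $D_s^-$. For $x\in D_s^0$ lengths
add on both sides of $sx=xs^x$, so that $T_sT_x=T_xT_{s^x}$ and $L(s^x)=L(s)$.

We apply Section \ref{sec:can} to $\Lambda:=\Omega_J$, the Bruhat order on
$D$, and
\[V:=H\otimes_{H_J}A,\qquad t_x:=T_x\otimes1,\qquad
\iota(h\otimes a):=\overline{h}\otimes\overline{a}.\]
The map $\iota$ is well-defined because $H_J\to A$ commutes with the bar
involutions. Left multiplication by $C_s$ is $A$-linear, commutes with
$\iota$, and is given by
\begin{equation}\label{action}
C_st_x=\begin{cases}
t_{sx}-v_st_x & x\in D_s^+,\\
t_xC_{s^x} & x\in D_s^0,\\
t_{sx}-v_s^{-1}t_x=-v_s^{-1}C_st_{sx} & x\in D_s^-.
\end{cases}
\end{equation}

If $s_1\cdots s_n$ is a reduced word for $z\in D$, then $C_{s_1}\cdots
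C_{s_n}$ is $T_z$ plus a linear combination of $T_w$ with $w<z$, by the
subword property. Moreover $T_w\otimes1\in t_xA$, where $x\leq w$ is the
shortest element of $wW_J$. So the invariant element
$C_{s_1}\cdots C_{s_n}\otimes1$ lies in $t_z+V_{<z}$, and Lemma
\ref{canonical} provides the canonical basis $c_z=\sum_x t_xp_{x,z}$ of $V$.

\begin{definition}[cf.\ {\cite[4.4]{Hahn}}]\label{def:mu}
For $s\in S$ and $x,z\in D$ put $\mu^s_{x,z}:=0$ unless $x<z$,
$x\notin D_s^+$ and $z\notin D_s^-$. In the remaining case let
$\mu^s_{x,z}\in A$ be the invariant element with
\begin{equation}\label{recursion}
\mu^s_{x,z}+R+\sum_{x<y<z}p_{x,y}\mu^s_{y,z}\in A_{>0},
\end{equation}
where
\[R:=\left\{\begin{array}{ll}0&z\in D_s^+\\ p_{x,z}C_{s^z}&z\in D_s^0
\end{array}\right\}+\left\{\begin{array}{ll}-C_{s^x}p_{x,z}&x\in D_s^0\\
v_s^{-1}p_{x,z}&x\in D_s^-\end{array}\right\}.\]
By \eqref{split} this determines the $\mu^s_{x,z}$ uniquely, by descending
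recursion on $x$.
\end{definition}

\subsection{Induction is well-defined}

\begin{theorem}[Hahn {\cite[Theorem 4.5]{Hahn}}]\label{main}
Only powers $v^\gamma$ with $|\gamma|<L(s)$ occur in $\mu^s_{x,z}$. For a
$k\Omega_J$-module $M$ put $\HY_J^S(M):=\bigoplus_{z\in D}M$, and write $z|m$
for the copy of $m\in M$ in the summand $z$. The formulas
\begin{align*}
e_s\cdot z|m&=\begin{cases}0&z\in D_s^+,\\ z|e_{s^z}m&z\in D_s^0,\\
z|m&z\in D_s^-,\end{cases}\\
x_s\cdot z|m&=\begin{cases}
sz|m+\sum_{y<z}y|\mu^s_{y,z}m&z\in D_s^+,\\
z|x_{s^z}m+\sum_{y<z}y|\mu^s_{y,z}m&z\in D_s^0,\\
0&z\in D_s^-,\end{cases}
\end{align*}
with $x_{s,\gamma}$ acting as the coefficient of $v^\gamma$, make
$\HY_J^S(M)$ a $k\Omega$-module. The canonicalisation
\[c_M:\Res_H^\Omega\HY_J^S(M)\to\Ind_{H_J}^H\Res_{H_J}^{\Omega_J}M,\qquad
z|m\mapsto\sum_yT_y\otimes p_{y,z}m,\]
is an isomorphism of $k\otimes_\IZ H$-modules.
\end{theorem}

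The idea is to carry the three properties \eqref{three} over from $A$ to $V$.
Let $\epsilon_{s,x}\in\Omega_J$ be $0$, $e_{s^x}$ or $1$ according as $x$ lies
in $D_s^+$, $D_s^0$ or $D_s^-$, and define an $A$-linear map $E_s:V\to V$ by
\[E_sc_x:=c_x\epsilon_{s,x}.\]
The $E_s$ are commuting idempotents because the $\epsilon_{s,x}$ are. They
commute with $\iota$ and preserve $V_{>0}$. Since $c_x\equiv t_x$, this gives
\begin{equation}\label{Et}
E_st_x\equiv t_x\epsilon_{s,x}.
\end{equation}

\begin{lemma}\label{key}
The operators $C_s$ and $E_s$ on $V$ satisfy
\begin{enumerate}
\item $(v_sC_s+E_s)V_{\geq0}\subseteq V_{>0}$,
\item $E_sC_s=C_s$,
\item $C_sE_s=-\delta_sE_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
a. By \eqref{action} and \eqref{three} we have
$v_sC_st_x\equiv-t_x\epsilon_{s,x}$. Add \eqref{Et}.

\medbreak
b. Put $F:=1-E_s$. We show $FC_st_z=0$ by induction on $z$. By the induction
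hypothesis $FC_s$ kills $V_{<z}$. Hence $FC_st_z=FC_sc_z$, and this element is
invariant.

If $z\in D_s^-$, then $FC_st_z=-v_s^{-1}FC_st_{sz}=0$ because $sz<z$.

If $z\in D_s^+$, then $FC_st_z\equiv Ft_{sz}\equiv0$ by \eqref{action} and
\eqref{Et}. So $FC_st_z=0$ by Lemma \ref{canonical}.b.

If $z\in D_s^0$, put $r:=s^z$ and $g:=Ft_ze_r$. Then $g\equiv0$ by \eqref{Et}.
The element $(FC_st_z)e_r=Ft_zC_re_r=-\delta_sg$ is invariant. So is $g$,
because $\delta_s$ is invariant and, having leading coefficient $1$, can be
cancelled. Thus $g=0$, and $FC_st_z=Ft_ze_rC_r=gC_r=0$.

\medbreak
c. Let $f\in(C_s+\delta_s)E_sV$. Then $E_sf=f$ by b.\ and $C_sf=0$ by
\eqref{quadratic}, so $f=(v_sC_s+E_s)f$. By a., $f\in v^nV_{\geq0}$ therefore
implies $f\in v^{n+1}V_{\geq0}$ for every $n\in\IZ$. This forces $f=0$.
\end{proof}

\begin{proof}[Proof of the main theorem]
\emph{The module structure.} Identify $A$-linear endomorphisms of $V$ with
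their matrices in the canonical basis, and put $X_s:=C_s+\delta_sE_s$. Parts
b.\ and c.\ of Lemma \ref{key} say that
\begin{equation}\label{EX}
E_sX_s=X_s,\qquad X_sE_s=0.
\end{equation}
The entries of $X_s$ are invariant because $X_s$ commutes with $\iota$. The
entries of $v_sX_s=(v_sC_s+E_s)+v_s^2E_s$ lie in $A_{>0}$ by part a. So all
exponents in $X_s$ are greater than $-L(s)$ and, by invariance, less than
$L(s)$. Finally the operators $v_s-\delta_sE_s+X_s=T_s$ satisfy the braid
relations, since $V$ is an $H$-module.

Thus (R1)--(R4) hold, and $e_s\mapsto E_s$, $x_s\mapsto X_s$ defines a
homomorphism from $\Omega$ to the ring of column-finite $D\times D$ matrices
over $\Omega_J$. That ring acts $k$-linearly on $\HY_J^S(M)$, which therefore
is a $k\Omega$-module. Furthermore
\[\Ind_{H_J}^H\Res_{H_J}^{\Omega_J}M=V\otimes_AM[v^{\pm1}]
=\bigoplus_{z\in D}c_z\otimes M[v^{\pm1}]\]
and $c_M(z|m)=c_z\otimes m$. So $c_M$ is bijective, and it is $H$-linear
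because $T_s$ acts on both sides through the same matrix.

\medbreak
\emph{The formulas.} The formula for $e_s$ is the definition of $E_s$. For
$z\in D_s^-$ we have $X_sc_z=X_sE_sc_z=0$, as claimed. Otherwise put
$b:=c_{sz}$ if $z\in D_s^+$ and $b:=c_zC_{s^z}$ if $z\in D_s^0$. By
\eqref{action}, the group $V_{<z}+V_{>0}$ contains $C_st_z-b$ and all
$C_st_yp_{y,z}$ with $y<z$. It therefore contains their sum $C_sc_z-b$, which
is invariant. Lemma \ref{canonical}.b gives
\begin{equation}\label{product}
C_sc_z=b+\sum_{y<z}c_y\nu_{y,z}\qquad\text{with invariant }\nu_{y,z}\in A.
\end{equation}
Adding $\delta_sE_sc_z$ yields the asserted formula for $x_s$, with
$\nu_{y,z}$ in place of $\mu^s_{y,z}$. In particular the $\nu_{y,z}$ are
entries of $X_s$ and obey the bound on the exponents.

It remains to see that $\nu_{x,z}=\mu^s_{x,z}$ for $x<z$. If $x\in D_s^+$,
then $\nu_{x,z}=0$ because $E_sX_s=X_s$. For the other $x<z$, the coefficient
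of $t_x$ in \eqref{product} is
\[\left\{\begin{array}{ll}C_{s^x}p_{x,z}&x\in D_s^0\\
p_{sx,z}-v_s^{-1}p_{x,z}&x\in D_s^-\end{array}\right\}
=\left\{\begin{array}{ll}p_{x,sz}&z\in D_s^+\\
p_{x,z}C_{s^z}&z\in D_s^0\end{array}\right\}
+\nu_{x,z}+\sum_{x<y<z}p_{x,y}\nu_{y,z}.\]
Here $p_{sx,z}$ appears only when $sx<x<z$, and $p_{x,sz}$ only when $x<z<sz$,
so both lie in $A_{>0}$. Hence the $\nu_{x,z}$ satisfy the recursion
\eqref{recursion} that defines the $\mu^s_{x,z}$.
\end{proof}

\subsection{First applications}

\begin{example}
If $M$ is given by a $W_J$-graph with basis $\mathfrak{C}$, the formula for
$e_s$ shows that the elements $z|\mathfrak{x}$ with $z\in D$ and
$\mathfrak{x}\in\mathfrak{C}$ form a $W$-graph. For $L=l$ this is the theorem
of Howlett and Yin \cite[Theorem 5.3]{HY1}. For $J=\emptyset$ and $M=k=\IZ$ it
is the Kazhdan-Lusztig $W$-graph of the regular representation.
\end{example}

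\begin{remark}
The four families of identities in \cite[Lemma 4.7]{Hahn} are now
consequences. The recursion for the $p_{x,z}$, on which Hahn's algorithm
rests, is the coefficient of $t_x$ in \eqref{product}, or in
$C_sc_z=-\delta_sc_z$ if $z\in D_s^-$. The identities
$e_{s^x}\mu^s_{x,z}=\mu^s_{x,z}$ for $x\in D_s^0$ and $\mu^s_{x,z}e_{s^z}=0$
for $z\in D_s^0$ are entries of \eqref{EX}. The formula for $p_{x,z}e_{s^z}$
is the coefficient of $t_x$ in $(C_s+\delta_s)c_ze_{s^z}=0$; for $x\in D_s^0$
one multiplies it on the left by $1-e_{s^x}$ and cancels $\delta_s$.
\end{remark}

\section{Categorial properties}\label{sec:cat}

For completeness we derive the structural results of
\cite[Section 5]{Hahn}. The arguments are essentially Hahn's, shortened by the
observation that $-e_s$ is itself a coefficient of $C_s$. Earlier versions for
equal parameters are in \cite{Blasiak} (transitivity) and \cite{HY2} (Mackey
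theorem).

Give the induced module the involution
$\iota(h\otimes f):=\overline{h}\otimes\iota(f)$. By Lemma \ref{canonical},
$c_M$ commutes with $\iota$, and both $c_M$ and its inverse are given by
unitriangular matrices whose other entries lie in $A_{>0}$.

\begin{lemma}\label{linear}
Let $\phi:N_1\to N_2$ be a $k$-linear map between $k\Omega$-modules. Suppose
that an $H$-linear map $\Phi:N_1[v^{\pm1}]\to N_2[v^{\pm1}]$ commutes with
$\iota$ and satisfies $\Phi(n)\in\phi(n)+vN_2[v]$ for all $n\in N_1$. Then
$\phi$ is $\Omega$-linear.
\end{lemma}
\begin{proof}
Invariance forces $\Phi(n)=\phi(n)$. So $\phi$ commutes with the coefficients
of all $C_s=x_s-\delta_se_s$, and these generate $\Omega$.
\end{proof}

For $K\subseteq S$ let $D_{KJ}$ be the set of shortest representatives of the
double cosets $W_KwW_J$, and put $K_d:=K\cap dJd^{-1}$ for $d\in D_{KJ}$. The
elements of $D_J$ are exactly the products $z=wd$ with $d\in D_{KJ}$ and
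$w\in W_K\cap D_{K_d}$; this factorisation is unique and lengths add
\cite[Section 2.1]{GP}. The map $z\mapsto d(z):=d$ selects the shortest
element of $W_Kz$ and so preserves the Bruhat order
\cite[Proposition 2.5.1]{BB}. Let ${}^dM$ be the $k\Omega_{K_d}$-module $M$ on
which $e_s$ and $x_s$ act as $e_{s^d}$ and $x_{s^d}$.

\begin{corollary}[Hahn]
\leavevmode
\begin{enumerate}
\item $\HY_J^S$ is an exact functor, isomorphic to
$\HY_J^S(\Omega_J)\otimes_{\Omega_J}-$, and $c_M$ is natural in $M$.
\item For $J\subseteq K\subseteq S$ the map $w|z|m\mapsto wz|m$ is a natural
isomorphism of $k\Omega$-modules $\HY_K^S\HY_J^K(M)\to\HY_J^S(M)$.
\item For $K\subseteq S$ and $d\in D_{KJ}$, both
$N^{\leq d}:=\bigoplus_{d(z)\leq d}z|M$ and $N^{<d}:=\bigoplus_{d(z)<d}z|M$
are $k\Omega_K$-submodules of $\HY_J^S(M)$, and $w|m\mapsto wd|m$ is a natural
isomorphism of $k\Omega_K$-modules $\HY_{K_d}^K({}^dM)\to N^{\leq d}/N^{<d}$.
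\end{enumerate}
\end{corollary}
\begin{proof}
Part a.\ holds because $\Omega$ acts through matrices over $\Omega_J$ that do
not depend on $M$.

In b.\ the map is a natural bijection, since multiplication
$D_K\times(D_J\cap W_K)\to D_J$ is a bijection under which lengths add. Apply
Lemma \ref{linear} to the composite of $c_{\HY_J^K(M)}$, the map induced by
the canonicalisation for $J\subseteq K$, the map
$h\otimes h'\otimes m\mapsto hh'\otimes m$, and $c_M^{-1}$.

In c.\ the two index sets are order ideals of $D_J$. So $c_M$ maps
$N^{\leq d}[v^{\pm1}]$ and $N^{<d}[v^{\pm1}]$ onto the corresponding sums
$G^{\leq d}$ and $G^{<d}$ of the $T_z\otimes M[v^{\pm1}]$. These are
$H_K$-stable by \eqref{action}. Taking coefficients of $C_s$ for $s\in K$
shows that $N^{\leq d}$ and $N^{<d}$ are $\Omega_K$-stable. Since
$T_sT_d=T_dT_{s^d}$ for $s\in K_d$, there is an $H_K$-linear map
\[\Psi:H_K\otimes_{H_{K_d}}{}^dM[v^{\pm1}]\to G^{\leq d}/G^{<d},\qquad
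h\otimes m\mapsto hT_d\otimes m.\]
It commutes with $\iota$, because for $m\in M$ the element $T_d\otimes m$
agrees modulo $G^{<d}$ with the invariant element $c_d\otimes m$. Lemma
\ref{linear}, applied to $c_M^{-1}\circ\Psi\circ c_{{}^dM}$, shows that the
natural bijection $w|m\mapsto wd|m$ is $\Omega_K$-linear.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Blasiak} J.~Blasiak, $W$-graph versions of tensoring with the
$\mathcal{S}_n$ defining representation, \emph{J. Algebraic Combin.} 34
(2011), 545--585.

\bibitem{Bonnafe} C.~Bonnaf\'e, Vogan classes and cells in the unequal
parameter case, arXiv:1405.6470.

\bibitem{Geck} M.~Geck, On the induction of Kazhdan-Lusztig cells,
\emph{Bull. London Math. Soc.} 35 (2003), 608--614.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter
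groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem{Gyoja} A.~Gyoja, On the existence of a $W$-graph for an irreducible
representation of a Coxeter group, \emph{J. Algebra} 86 (1984), 422--438.

\bibitem{Hahn} J.~Hahn, On canonical bases and induction of $W$-graphs,
arXiv:1411.2841. Statement numbers refer to the arXiv text.

\bibitem{HY1} R.~B.~Howlett and Y.~Yin, Inducing $W$-graphs, \emph{Math. Z.}
244 (2003), 415--431.

\bibitem{HY2} R.~B.~Howlett and Y.~Yin, Inducing $W$-graphs II,
\emph{Manuscripta Math.} 115 (2004), 495--511.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups and
Hecke algebras, \emph{Invent. Math.} 53 (1979), 165--184.

\bibitem{Lusztig} G.~Lusztig, \emph{Hecke algebras with unequal parameters},
CRM Monograph Series 18, American Mathematical Society, 2003.

\bibitem{Soergel} W.~Soergel, Kazhdan-Lusztig polynomials and a combinatoric
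for tilting modules, \emph{Represent. Theory} 1 (1997), 83--114.
\end{thebibliography}

\end{document}
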